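\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\DM}{DM^{eff}_-(k)}
\newcommand{\Mgm}{M_{gm}}
\newcommand{\RC}{\mathbf{R}C}
\newcommand{\into}{\hookrightarrow}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{The boundary motive: infinitesimal invariance}
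\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Wildeshaus' theorem of analytical invariance asserts that the boundary
motive is determined by the formal completion along the boundary. We show
that over any perfect field, and for arbitrary singularities, the
identification of the completions needs to be global only up to a finite
order. In characteristic zero, it needs to be global only on the conormal
sheaf. If the boundary is a Cartier divisor with smooth complement, then a
single infinitesimal neighbourhood determines the motive, and we find the
optimal order in every characteristic. For arbitrary singularities, we
obtain an explicit order once the characteristic is inverted.
\end{abstract}

\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020) numbers:
14F42 (13N15, 14B12, 14B20).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

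Let $k$ be a perfect field of characteristic $p \ge 0$. To closed
immersions $Y \into Y' \into W$ over $k$, Wildeshaus \cite{W} attaches an
object
\[
\Mgm (Y, i_Y^! j_! \, \BZ) \in \DM \; ,
\]
which describes $W - Y'$ near $Y$. For $W$ proper and $Y' = Y$, it is a
shift of the boundary motive of $W-Y$, provided that $k$ admits resolution
of singularities, or that $p$ is inverted. Analytical invariance
\cite[Thm.~5.1]{W} asserts that this object is determined by the formal
completions of $W$ and $Y'$ along $Y$. An isomorphism of formal completions
is a lot to ask for. There is none between a smooth conic in the plane and
the zero section of its normal bundle. In this paper, we replace it by an
\emph{$N$-isomorphism}, that is, an isomorphism modulo the $N$-th power of
the ideal $I$ of $Y$. \medskip

Our first result (Theorem~\ref{main1}) concerns arbitrary schemes of finite
type, and integral coefficients. Given $Y \into Y' \into W$, there is an
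$N$ such that the motive is preserved by every $N$-isomorphism which lifts
to the formal completions over affine open subsets. No compatibility
between these lifts is required. For $p=0$, an isomorphism of the conormal
sheaves $I/I^2$ which lifts locally is enough. \medskip

In the situation where the boundary motive is mostly used, the lifting
hypothesis disappears (Theorem~\ref{main2}). Let $Y = Y'$ be a Cartier
divisor such that $W-Y$ is smooth, and let $h$ be such that $I^h$ lies in
the ideal of the singular locus (the Jacobian ideal, for a hypersurface).
Then \emph{any} scheme containing $Y$ as a Cartier divisor, and
$N$-isomorphic to $W$, gives the same motive as soon as
\[
N \ge h+2 \qquad \text{and, if $p>0$,} \qquad N > \frac{p}{p-1} \, h \; .
\]
This bound is optimal for every $k$ and every $h$. Finally
(Theorem~\ref{main3}), we remove the lifting hypothesis for arbitrary
singularities, with coefficients in $\BZ[1/p]$. The order is then read off
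from resolutions, or alterations, of the two schemes to be compared. These
need not be analytically isomorphic at any point of $Y$. \medskip

Let us situate these statements. D\'eglise, Dubouloz and {\O}stv{\ae}r
\cite{DDO} extended analytical invariance to stable motivic homotopy theory
over an excellent base, keeping the hypothesis of an isomorphism of formal
completions. For nearby motives, see \cite{AIS}. Thin tubes around a closed
subspace were shown to compute its \'etale cohomology by Huber \cite{H}
(see also \cite{I}), and Binda, Kato and Vezzani \cite[Sect.~4]{BKV} have a
version for motives of smooth rigid varieties. The tubes of
Section~\ref{tubes} are algebraic models of theirs, glued as in
Berthelot's rigid cohomology. Newton's method, in the form given by
Tougeron and Elkik \cite{E}, produces \emph{local} isomorphisms when
$N > 2h$. For isolated hypersurface singularities in characteristic zero,
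it is classical that integration of vector fields does better
(cf.~\cite[Rem.~2.3]{BGM}). The factor $p/(p-1)$ has a precedent in
Fontaine's use of divided powers for finite flat algebras \cite{F}.
\medskip

We do not know whether Theorem~\ref{main3} holds with integral coefficients
when $p>0$. The other two theorems use neither resolution of singularities
nor alterations. Sections~\ref{inf}--\ref{aut} and
Sections~\ref{tubes}--\ref{sing} can be read independently.

\section{Notations and conventions}
\label{not}

We use the notation of \cite[Chap.~5]{VSF}. Apart from henselizations and
completions, schemes are separated and of finite type over $k$. The
Nisnevich sheaf with transfers represented by $T$ is denoted by $L(T)$, and
$\Mgm(T) = \RC(L(T))$. A morphism of bounded complexes of such sheaves is
an \emph{equivalence} if $\RC$ turns it into an isomorphism. For $p=0$,
``inverting $p$'' means doing nothing.

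A \emph{triple} $(W,Y',Y)$ consists of closed immersions
$Y \into Y' \into W$. The motive of \cite[Def.~3.1]{W} is
\[
M(W,Y',Y) := \Mgm (Y, i_Y^! j_! \, \BZ) =
\RC \bigl( L(W) / (L(W-Y) + L(Y')) \bigr) \; .
\]

\begin{Def}
Let $(W_m,Y'_m,Y)$, $m=1,2$, be triples, and $I_m$ the ideal of $Y$ in
$W_m$. An \emph{$N$-isomorphism} between them is an isomorphism
$V(I_1^N) \cong V(I_2^N)$ over $k$, which is the identity on $Y$, and which
identifies the intersections with $Y'_1$ and $Y'_2$. A \emph{formal
isomorphism} is a compatible system of $N$-isomorphisms for all $N$. Both
notions make sense over an open subset of $Y$.
\end{Def}

We need Artin approximation in the following form, which results from
Popescu's theorem \cite{P}.

\begin{Thm}[Artin, Popescu] \label{approx}
Let $B$ be essentially of finite type over $k$. Denote by $B^h$ and
$\widehat B$ its henselization and its completion along an ideal $\Fb$. Let
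$\mathcal F$ be a functor from $B^h$-algebras to sets which commutes with
filtered colimits. For every $n$, the sets $\mathcal F(B^h)$ and
$\mathcal F(\widehat B)$ have the same image in $\mathcal F(B/\Fb^n)$.
\end{Thm}

For a functor $\Phi$ from a finite poset to sheaves, $\hocolim \Phi$ is the
usual complex with $\bigoplus_{a_0 < \ldots < a_n} \Phi(a_0)$ in
homological degree $n$. It preserves termwise equivalences.

\section{The sheaf attached to a pair}
\label{pairs}

A \emph{pair} $(T,D)$ consists of a scheme $T$ and a closed subset $D$, its
\emph{boundary}. A morphism of pairs $g : (T',D') \to (T,D)$ has to satisfy
$g^{-1}(D) = D'$. Schemes over $T$ are thus pairs in a natural way.

\begin{Def}
Put $\Lambda(T) = \Lambda(T,D) := L(T) / (L(T-D) \oplus L(D))$.
\end{Def}

The motive $M(W,Y',Y)$ is obtained by applying $\RC$ to
\begin{equation} \label{two}
\Lambda(W,Y) / \Lambda(Y',Y) = \Lambda(W,Y') / \Lambda(W-Y,Y'-Y) \; .
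\end{equation}

\begin{Lemma} \label{basic}
Let $(T,D)$ be a pair. \\
(a) Let $C \subset D$ be closed, and let $T' \to T$ be \'etale, and an
isomorphism over $C$. Then
$\Lambda(T')/\Lambda(T'-C) \to \Lambda(T)/\Lambda(T-C)$ is an
isomorphism. \\
(b) A finite morphism $T' \to T$ which is an isomorphism over $T-D$ induces
an isomorphism on $\Lambda$. \\
(c) The projection $\Lambda(T \times \BA^1) \to \Lambda(T)$ is an
equivalence. \\
(d) Let $(T_a)$ be an increasing family of open subsets of $T$, indexed by
a finite poset. If $\{ a \mid y \in T_a \}$ is contractible for all
$y \in D$, then $\hocolim \Lambda(T_a) \to \Lambda(T)$ is a
quasi-isomorphism. \\
(e) After inverting $p$, a proper morphism $T' \to T$ which is an
isomorphism over $T-D$ induces an equivalence on $\Lambda$.
\end{Lemma}

\begin{proof}
Let $S$ be the henselization of a smooth scheme at a point. An integral
$Z \subset S \times T$, finite and surjective over $S$, is local and
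Henselian. The group $\Lambda(T)(S)$ is free on those $Z$ whose closed
point lies over $D$, and whose generic point does not.

In (a), the quotients are free on the generators whose closed point lies
over $C$. Such a $Z$ lifts uniquely to $T'$. Conversely, if $Z'$ is such a
generator for $T'$, then $Z' \to S \times T$ is finite and unramified, with
trivial residue extension at the closed point, hence a closed immersion. In
(b), the generators correspond to each other through their generic points.
In (d), the complex of sections over $S$ is the sum over all generators $Z$
of the chain complex of $\{ a \mid y \in T_a \}$, where $y$ is the image of
the closed point of $Z$.

For any pair, the product of cycles with the diagonal of $\BA^1$ is an
$\BA^1$-homotopy between the maps
$\Lambda(T) \to \Lambda(T \times \BA^1)$ given by $0$ and $1$. Applying
this to $T \times \BA^1$, and composing with the multiplication of $\BA^1$,
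we get (c). As for (e), the morphism $L(T')/L(D') \to L(T)/L(D)$ is an
equivalence by \cite[Chap.~5, Prop.~4.1.3]{VSF} for $p=0$, and by its
$\BZ[1/p]$-linear version \cite[Chap.~5]{K} for $p>0$.
\end{proof}

Part (d) applies in particular to the intersections of finitely many open
subsets covering $D$, indexed by the non-empty sets of indices.

A \emph{germ} from $(T,D)$ to another pair is a morphism of pairs defined
on an \'etale $T$-scheme which is isomorphic to $T$ over $D$, up to
shrinking that scheme. For affine $T$, it is the same as a morphism of
pairs defined on the henselization along $D$. By (a), $\Lambda$ is a
functor on germs. A germ inducing an isomorphism of formal completions is
\'etale along $D$, and so induces an isomorphism on $\Lambda$.

\begin{Ex} \label{branches}
Let $T' \to T$ be as in (b). Assume that $T'$ is smooth, and that its
reduced boundary $E$ is a smooth divisor. By the Gysin triangle,
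$\RC \Lambda(T)$ is a cone of a morphism $\Mgm(E) \to \Mgm(E)(1)[2]$. Hence
\[
\Hom (\RC \Lambda(T), \BZ[1]) = \BZ^{\pi_0(E)} \; .
\]
For a point on a curve, the motive thus detects the number of branches.
\end{Ex}

\section{Infinitesimal invariance}
\label{inf}

Fix a triple $(W_1,Y'_1,Y)$. No condition is imposed on its singularities.

\begin{Thm}[Infinitesimal invariance] \label{main1}
(a) There is an integer $N$, depending only on $(W_1,Y'_1,Y)$, with the
following property. Let $f$ be an $N$-isomorphism to a triple
$(W_2,Y'_2,Y)$, which lifts to a formal isomorphism over each affine open
subset of $Y$. Then
\[
M(W_1,Y'_1,Y) \cong M(W_2,Y'_2,Y) \quad \text{in } \DM \; .
\]
(b) If $p=0$, the same conclusion holds as soon as there is an isomorphism
$f : I_2/I_2^2 \cong I_1/I_1^2$ which, Zariski-locally on $Y$, is induced
by a formal isomorphism.
\end{Thm}

\begin{Rem}
(a) For schemes of finite type, this contains \cite[Thm.~5.1]{W}. We do not
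use the proof given there. It passes from a cycle with local support to a
multiple of a single prime cycle, a step we could not justify. Some control
of the local isomorphisms beyond their restriction to $Y$ is needed, as the
zero sections of $\CO$ and $\CO(1)$ over $\mathbb P^1$ show. \\
(b) For $p=0$, Theorem~\ref{main1}~(b) identifies the motive of a stratum
of a strict normal crossing divisor with that of its linear model in the
normal bundle. This is the comparison used in \cite[Thm.~8.2]{W}. \\
(c) Theorem~\ref{main1}~(b) fails for $p>0$. Let $b \ge 2$, and let $\BZ/p$
act on the curve $W_0 : y^p = x^{(p-1)b} y$ by $y \mapsto y + x^b$. Let $C$
be a triangle of lines, and $C' \to C$ a connected, Zariski-locally trivial
$\BZ/p$-torsor. Compare $C \times W_0$ and $(C' \times W_0)/(\BZ/p)$ along
$Y = Y' = \{ x=0 \}$. The hypothesis is satisfied. By
Lemma~\ref{basic}~(b), the motives are
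$\Mgm(C \times \BG_m)^{\oplus p}[1]$ and $\Mgm(C' \times \BG_m)[1]$, and
$\Hom(-,\BZ[1])$ distinguishes them.
\end{Rem}

The idea is to join the local isomorphisms by homotopies, the homotopies by
higher homotopies, and so on. This is made possible by the following
result, whose proof occupies Section~\ref{aut}. Let $A$ be a $k$-algebra of
finite type, with ideals $J \subset I$. For a $k$-algebra $R$ of finite
type, write $\widehat A_R$ for the $I$-adic completion of $A \otimes_k R$.
Among the $R$-automorphisms of $\widehat A_R$ which preserve the ideal
generated by $J$, let $G^n(R)$ consist of those congruent to the identity
modulo $I^n$, and $G^+(R)$ of those which preserve $I \widehat A_R$ and act
trivially on the associated graded ring.

\begin{Thm} \label{ext}
Let $R' \to R$ be a surjection of $k$-algebras of finite type, with $R$
reduced. \\
(a) If $p>0$, there is a $c$ such that for all $n \ge c+2$, every element
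of $G^n(R)$ lifts to $G^{n-c}(R')$. \\
(b) If $p=0$, then $G^+(R') \to G^+(R)$ is surjective.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{main1}]
For $p=0$, part (a) follows from (b), with $N=2$. We treat (a) for $p>0$
and (b) together.

Cover $Y$ by finitely many affine open subsets $W_{1,\alpha}$ of $W_1$. In
case (a), this is done once and for all. In case (b), take them so small
that $f$ lifts. For a non-empty set $F$ of indices, put
\[
W_{1,F} := \bigcap_{\alpha \in F} W_{1,\alpha} \; , \quad
Y_F := Y \cap W_{1,F} \; , \quad W_{2,F} := W_2 - (Y-Y_F) \; .
\]
Let $\Delta^F$ be the algebraic simplex with set of vertices $F$, and
$\partial \Delta^F$ the reduced union of its proper faces. We shall
construct germs along $Y_F \times \Delta^F$
\[
\varphi_F : W_{1,F} \times \Delta^F \longto W_{2,F} \; ,
\]
mapping $Y'_1 \times \Delta^F$ to $Y'_2$, such that $\varphi_F$ and
$\varphi_{F'}$ agree on $W_{1,F} \times \Delta^{F'}$ for $F' \subset F$. In
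case (b), we ask that $\varphi_F$ be the projection on
$Y_F \times \Delta^F$, and induce $f$ on conormal sheaves. In case (a), let
$c$ be a constant for which Theorem~\ref{ext} holds for each of the
finitely many data $A = \CO(W_{1,F})$,
$\CO(\Delta^F) \to \CO(\partial \Delta^F)$. Put $N := rc+2$, where $r$ is
the number of indices. We ask that $\varphi_F$ be congruent to the constant
family $f$ modulo $I_1^{N-c(|F|-1)}$.

Let $F = \{ \alpha \}$. A formal lift of $f$ defines a morphism from the
spectrum of the completion of $\CO(W_{1,\alpha})$ to $W_2$, since
$W_2(\widehat B) = \varprojlim W_2(B/\Fb^n)$ \cite[Thm.~1.1]{B}.
Theorem~\ref{approx} turns it into a germ $\varphi_\alpha$. Being congruent
modulo $I_1^2$ to a formal isomorphism, $\varphi_\alpha$ induces a formal
isomorphism itself.

Let $|F| \ge 2$, and assume the $\varphi_{F'}$ constructed for
$F' \subsetneq F$. They glue to a germ $\varphi_\partial$ on
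$W_{1,F} \times \partial \Delta^F$, because $\partial \Delta^F$ is obtained
by glueing its faces, and this remains true after flat base change. Choose
$\alpha \in F$. After completion, $\varphi_\partial$ is the composition of
$\varphi_\alpha$ and an automorphism over $\partial \Delta^F$, which lies
in $G^{N-c(|F|-2)}$, resp.\ in $G^+$. Extend it over $\Delta^F$ by
Theorem~\ref{ext}, and compose with $\varphi_\alpha$. This gives a morphism
with the required properties on the spectrum of the completion of
$\CO(W_{1,F} \times \Delta^F)$. We obtain $\varphi_F$ from
Theorem~\ref{approx}, applied to the functor of morphisms to $W_2$ which
map $Y'_1$ to $Y'_2$ and restrict to $\varphi_\partial$.

Now let $\CQ$ be the set of couples $(G,F)$ with
$\emptyset \ne F \subset G$, where $(G,F) \le (G',F')$ means
$F \subset F' \subset G' \subset G$. We have morphisms of functors on $\CQ$
\[
\Lambda(W_{1,G}) \longleftarrow \Lambda(W_{1,G} \times \Delta^F)
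\stackrel{\varphi_F}{\longto} \Lambda(W_{2,G}) \; .
\]
The first is an equivalence by Lemma~\ref{basic}~(c). So is the second,
since its restriction to a vertex is an isomorphism. For $y \in Y$, let
$G_y$ be the set of $\alpha$ with $y \in W_{1,\alpha}$. The poset of those
$(G,F)$ with $G \subset G_y$ is contractible, as
$(G,F) \ge (G_y,F) \le (G_y,G_y)$. By Lemma~\ref{basic}~(d), passage to
$\hocolim$ connects $\Lambda(W_1,Y)$ and $\Lambda(W_2,Y)$ by a chain of
equivalences. It restricts to such a chain for the $\Lambda(Y'_m,Y)$. We
conclude by (\ref{two}).
\end{proof}

\section{Small automorphisms}
\label{aut}

In characteristic zero, a small automorphism is the exponential of a
derivation.

\begin{proof}[Proof of Theorem~\ref{ext}~(b)]
Let $\mathfrak u$ be the $A$-module of derivations $\theta$ of $A$ with
$\theta(A) \subset I$, $\theta(I) \subset I^2$ and $\theta(J) \subset J$.
It is defined by finitely many linear conditions. By flatness, the
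continuous $R$-derivations of $\widehat A_R$ satisfying the same conditions
form the module $\mathfrak u \otimes_A \widehat A_R$. The exponential
identifies it with $G^+(R)$, and $\widehat A_{R'} \to \widehat A_R$ is
surjective.
\end{proof}

From now on, let $p>0$. The exponential has to be replaced by
Hasse--Schmidt derivations. Let $B$ be $k[x_1,\ldots,x_d]$, or a
localization of it. Fix two ideals $K_1$ and $K_2$, with finite sets of
generators. Let $E$ be the direct sum of one copy of $B/K_\nu$ for each
generator of $K_\nu$, $\nu = 1,2$. The \emph{defect} $\partial \sigma$ of a
substitution $\sigma : x \mapsto x + \xi$ is the family of the classes of
$\sigma(g)$ modulo $K_\nu$, where $g$ runs through the generators of
$K_\nu$.

Let $\CH$ be the group of continuous $k[[t]]$-automorphisms
\[
\phi : x \longmapsto x + \xi_1 t + \xi_2 t^2 + \ldots \; , \quad
\xi_j \in B^d \; ,
\]
of $B[[t]]$. Thus $\partial \phi \in t E[[t]]$. Write
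$\lambda(\phi) := \xi_1$, and let $\phi(s)$ be the substitution obtained by
replacing $t$ by $s$ in this formula. Its defect is $(\partial \phi)(s)$.
For $1 \le m \le \infty$, let $\CH_m$ consist of the $\phi$ with
$\partial \phi \equiv 0$ modulo $t^m$. It is the stabilizer of the ideals
$(K_\nu,t^m)$, hence a subgroup. Both $\lambda$ and the coefficient
$o_m : \CH_m \to E$ of $t^m$ in the defect are homomorphisms. For $b \in B$
we have
\[
\lambda(\phi(bt)) = b \, \lambda(\phi) \; , \quad
o_m(\phi(bt)) = b^m o_m(\phi) \; .
\]
Hence $M_m := \lambda(\CH_m)$ is a submodule of $M_1 = B^d$. For finite
$m$, it commutes with localization, as one sees by truncating $\phi$ and
rescaling $t$.

For a single ideal, the next lemma is due to Tirado Hern\'andez \cite{Ti},
and Lemma~\ref{finite} (for algebraically closed $k$) to Miyamoto \cite{M}.
We include proofs of the versions we need. The new ingredient is
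Proposition~\ref{key}.

\begin{Lemma} \label{leaps}
If $m$ is not a power of $p$, then $M_m = M_{m+1}$.
\end{Lemma}

\begin{proof}
We may take $B = k[x]$. For finite $m \ge 2$, the module $M_m$ commutes
with base change to $\bar k$. Indeed, over $\bar k$, filter $\CH_m$ modulo
$t^m$ by the order of $\phi(x)-x$. The $j$-th quotient is a subgroup of
$\bar k[x]^d$ stable under multiplication by $j$-th powers of scalars. It
is therefore a $\bar k$-vector space with a semi-linear Galois action. So
it is spanned by its invariants and has trivial $H^1$, and the invariants
of the first quotient lift.

Over $\bar k$, the equation $\zeta^m = -1$ has at least two roots. Hence
there are scalars with $a+b=1$ and $a^m+b^m=0$. For $\phi \in \CH_m$, the
product $\phi(at)\phi(bt)$ lies in $\CH_{m+1}$, and has the same linear
term as $\phi$.
\end{proof}

Let $R$ be reduced and of finite type over $k$, and let $S$ be the
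completion of $B \otimes_k R$ along an ideal $\Fa$. Denote by $\ord$ the
$\Fa$-adic order on finite $S$-modules. Any $\xi \in \Fa^2 S^d$ defines an
$R$-automorphism $\sigma : x \mapsto x+\xi$ of $S$, with defect in
$E \otimes_B S$. We call $\ord \xi$ the order of $\sigma$.

\begin{Prop} \label{key}
Let $q = p^e$, $e \ge 1$. There is a constant $c$ such that
$\ord \xi \ge n$ and $\ord \partial \sigma \ge qn$ imply
\[
\xi \in M_q S + \Fa^{2n-c} S^d \; .
\]
\end{Prop}

\begin{proof}
The letter $c$ denotes constants independent of $\sigma$ and $n$, which may
grow from line to line. We may assume that $n$ is large. For
$0 \le i \le e$, choose $\phi_{i,1},\ldots,\phi_{i,r_i} \in \CH_{p^i}$
whose linear terms generate $M_{p^i}$, and put
$o_{i,a} := o_{p^i}(\phi_{i,a})$. For a family $s = (s_i)$ of vectors
$s_i \in \Fa^2 S^{r_i}$, put
\[
\Phi(s) := \prod_{i=0}^e \prod_a \phi_{i,a}(s_{i,a}) \; , \quad
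\ell(s) := \sum_{i,a} s_{i,a} \lambda(\phi_{i,a}) \; .
\]

\emph{Step 1: a normal form.}
If two of our automorphisms agree modulo $\Fa^l$, then their difference
maps $\Fa^j$ to $\Fa^{j+l-1}$. Changing one factor at a time, we find for
$s$ and $s'$ of order at least $n'$ that
\begin{equation} \label{lip}
\Phi(s)(x) - \Phi(s')(x) \equiv \ell(s-s') \mod \Fa^{\ord(s-s')+n'-1} \; .
\end{equation}
Put $Q_i := (M_{p^i}/M_{p^{i+1}}) \otimes_B S$ for $i<e$, and
$Q_e := M_q \otimes_B S$. The linear terms define surjections
$S^{r_i} \to Q_i$. Lifting $k$-bases of the graded pieces, we get additive
sections which preserve orders. Let $\Sigma_i$ be their images. The $Q_i$
are the quotients of a filtration of $S^d$, so that
$\ell : \prod_i \Sigma_i \to S^d$ is bijective. By the Artin--Rees lemma,
it changes orders by a bounded amount. In view of (\ref{lip}), the map
$s \mapsto s - \ell^{-1}(\Phi(s)(x) - x - \xi)$ is a contraction on the
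elements of $\prod_i \Sigma_i$ of order at least $n-c$. Therefore,
\[
\sigma = \Phi(s) \; , \quad s_i \in \Sigma_i \; , \quad
\ord s_i \ge n-c \; .
\]

\emph{Step 2: an estimate.}
For $i<e$, consider the additive map
\[
\beta_i(s) := \sum_{j \le i} \sum_a s_{j,a}^{p^j} \, o_{j,a}
\in E \otimes_B S \; .
\]
It is $S$-linear if we let $b \in S$ act by $b^{p^{i-j}}$ on $s_j$, and by
$b^{p^i}$ on the target. Frobenius is finite on $B \otimes_k R$. Hence
$\beta_i$ is the completion of a morphism of finite
$B \otimes_k R$-modules.

We claim that if $\beta_i(s)=0$, then $s_i$ maps to zero in $Q_i$. By
exactness of completion, we may assume that $s$ has entries in
$B \otimes_k R$. Write $s_i = \sum_l b^{(l)} \otimes \rho_l$, where
$(\rho_l)$ is a basis of $R$. Since $k$ is perfect and $R$ is reduced, the
$\rho_l^{p^i}$ are linearly independent. The sums
$\sum_{j<i} \sum_a b_{j,a}^{p^j} o_{j,a}$ with $b_{j,a} \in B$ form a
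$k$-subspace $E'$ of $E$, and $\beta_{i-1}(s) \in E' \otimes_k R$. Thus for
each $l$, there are $b_{j,a} \in B$, $j \le i$, with $b_i = b^{(l)}$ and
$\sum b_{j,a}^{p^j} o_{j,a} = 0$. Then
\[
\prod_{j \le i} \prod_a \phi_{j,a} \bigl( b_{j,a} \, t^{p^{i-j}} \bigr)
\in \CH_{p^i+1} \; .
\]
Its linear term $\sum_a b_a^{(l)} \lambda(\phi_{i,a})$ lies in
$M_{p^i+1}$, which equals $M_{p^{i+1}}$ by Lemma~\ref{leaps}. This proves
the claim.

The ideal $\Fa^{p^i l + c}$ is contained in the one generated by the
$p^i$-th powers of the elements of $\Fa^l$. So the claim and the
Artin--Rees lemma for $\beta_i$ show that the image of $s_i$ in $Q_i$ has
order at least $p^{-i} \ord \beta_i(s) - c$. For $s_i \in \Sigma_i$, this
gives $p^i \ord s_i \ge \ord \beta_i(s) - c$, and hence
$\ord \beta_{i-1}(s) \ge \ord \beta_i(s) - c$. By descending induction, the
family $s$ of Step~1 satisfies
\begin{equation} \label{est}
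\mu := \min_{i<e} \, p^i \ord s_i \; \ge \; \ord \beta_{e-1}(s) - c \; .
\end{equation}

\emph{Step 3: the defect.}
Let $\tau_1,\tau_2$ have order at least $n'$, and defects of order at least
$\mu' \ge n'$. Then
\begin{equation} \label{add}
\partial(\tau_1 \tau_2) \equiv \partial \tau_1 + \partial \tau_2
\mod \Fa^{\mu'+n'-c} \; .
\end{equation}
Indeed, for a generator $g$ of $K_\nu$, write
$\tau_2(g) = g + \delta + \sum u_l g_l$, where $\delta \in \Fa^{\mu'}$ and
the $g_l$ are the generators of $K_\nu$. By Artin--Rees, we may take
$u_l \in \Fa^{n'-c}$. Now apply $\tau_1$.

Write $\Phi(s) = \tau \chi$, where $\chi$ is the product of the factors
with $i=e$. The defects of $\sigma$ and $\chi$ have order at least
$q(n-c)$. This condition defines a subgroup, so it holds for $\tau$ as
well. If $\mu$ is finite, then (\ref{add}) gives
$\partial \tau \equiv \beta_{e-1}(s)$ modulo $\Fa^{\mu+n-c}$. As $n$ is
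large, (\ref{est}) shows that $\ord \partial \tau \le \mu + c$. In all
cases $\mu \ge qn-c$, and so $\ord s_i \ge 2n-c$ for $i<e$. Finally,
$\xi \equiv \ell(s)$ modulo $\Fa^{2n-c}$ by (\ref{lip}), and the terms of
$\ell(s)$ with $i=e$ lie in $M_q S$.
\end{proof}

\begin{Lemma} \label{finite}
Let $B = k[x]$. Then $M_q = M_\infty$ for some power $q>1$ of $p$.
\end{Lemma}

\begin{proof}
The supports of the $M_m/M_\infty$ become stationary. Assume that the limit
is not empty, and let $\eta$ be one of its generic points. For large $m$,
the modules $(M_m/M_\infty)_\eta$ are non-zero and of finite length. Hence
there is a power $q>1$ of $p$ with $M_{m,\eta} = M_{q,\eta}$ for all finite
$m \ge q$. We get a contradiction by showing that any $\xi \in M_q$ has a
multiple $b\xi \in M_\infty$ with $b \notin \eta$.

Work over $B_\eta$. If $\psi \in \CH_{qj}$ is of the form
$x \mapsto x + \xi_j t^j + \ldots$, then $\xi_j \in M_{q,\eta}$. This
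follows from Proposition~\ref{key} for $R = k[t]$ and $\Fa = (t)$, applied
to $\psi(t^l)$ with $l$ large. Consequently, for $\phi \in \CH_{qj}$ and
any finite $m \ge qj$, there is a $\phi' \in \CH_m$ congruent to $\phi$
modulo $t^{j+1}$. Indeed, if $\phi' \in \CH_m$ is congruent to $\phi$
modulo $t^i$, $i \le j$, then the coefficient of $t^i$ in
$\phi'^{-1}\phi$ equals $\lambda(\chi)$ for some $\chi \in \CH_m$, and we
replace $\phi'$ by $\phi' \chi(t^i)$. Starting with an element of $\CH_q$
with linear term $\xi$, we obtain a convergent sequence of elements of
$\CH_{qj}$, $j \ge 1$. Its limit $\phi$ has defect zero, and
$\lambda(\phi) = \xi$.

By Theorem~\ref{approx}, we may assume that $\phi(x)$ has entries in the
henselization of $B_\eta[t]$ along $t$. These are algebraic power series.
By Eisenstein's theorem, their $j$-th coefficients lie in $b^{-j}B$ for
some $b \ne 0$ and all $j \ge 1$. They also lie in $B_\eta$, and $B$ is
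factorial, so we may take $b \notin \eta$. Then $\phi(bt)$ is defined over
$B$, and its defect has coefficients in the kernel of $E \to E_\eta$.
Multiplying $b$ by an element outside $\eta$ which kills this kernel, we
get $\phi(bt) \in \CH_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}~(a)]
Write $A = B/K_1$ and $A/J = B/K_2$ with $B = k[x]$, and let $\Fa$ be
generated by the inverse image of $I$. An element of $G^n(R)$ lifts to a
substitution $\sigma : x \mapsto x+\xi$ of $S$, of order at least $n$ and
defect zero. Choose $\psi_1,\ldots,\psi_r \in \CH_\infty$ whose linear
terms generate $M_\infty$. By Proposition~\ref{key}, Lemma~\ref{finite} and
Artin--Rees, for large $n$,
\[
\xi \equiv \sum_a s_a \lambda(\psi_a) \mod \Fa^{2n-c} \; , \quad
\ord s_a \ge n-c \; .
\]
The product $\chi := \prod_a \psi_a(s_a)$ has defect zero, and
$\chi^{-1}\sigma$ has order greater than $n$. By iteration, $\sigma$ is a
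convergent product of factors $\psi_a(s)$, where the orders of the $s$ are
at least $n-c$ and tend to infinity. Lift each $s$ from $R$ to $R'$,
keeping its order. The new product converges and has defect zero. It
induces the required element of $G^{n-c}(R')$.
\end{proof}

\section{Tubes}
\label{tubes}

In order to compare schemes which are only known to be $N$-isomorphic, we
map both of them to a third one. Fix $N \ge 2$. Let $P$ be an affine open
subset of an affine space, and let $Y \subset W \subset P$ be closed
sub-schemes, with ideals $I \supset K$.

\begin{Def}
The \emph{tube} $T$ of $W$ in $P$ is the open subset of the blow-up of
$I \cdot (K+I^N)$ on which $K + I^N$ and $I^N$ generate the same ideal. Its
boundary is the inverse image of $Y$.
\end{Def}

A $P$-scheme on which $I$ generates an invertible ideal admits a
$P$-morphism to $T$ if and only if $K \CO \subset I^N \CO$, and this
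morphism is unique. In particular, the blow-up $\widetilde W$ of $W$ along
$Y$ is a closed sub-scheme of $T$. The tube depends only on $I$ and
$K+I^N$.

\begin{Lemma} \label{glue}
For $m=1,2$, let $a \mapsto W_{m,a}$ be a functor from a finite poset to
affine schemes, with closed sub-schemes $Y_a$ such that $Y_a$ is the
scheme-theoretic inverse image of $Y_b$ for $a \le b$. Assume given
$N$-isomorphisms between $W_{1,a}$ and $W_{2,a}$ along $Y_a$, natural in
$a$. Then there are morphisms of diagrams of pairs
\[
\widetilde W_{1,a} \longto T_a \longleftarrow \widetilde W_{2,a} \; ,
\]
where $T_a$ is an open neighbourhood of the boundary in the common tube of
$W_{1,a}$ and $W_{2,a}$ in an affine space $P_a$.
\end{Lemma}

\begin{proof}
For each $b$, choose closed immersions of $W_{1,b}$ and $W_{2,b}$ into an
affine space $A_b$, which agree modulo the $N$-th power of the ideal of
$Y_b$. To do so, take generators of both rings, and match each of them with
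a lift of its class to the other ring. Put $P_a := \prod_{b \ge a} A_b$.
Both $W_{m,a}$ embed in $P_a$, with the same tube. Write $I_a \supset K_a$
for the ideals of $Y_a$ and $W_{1,a}$.

For $b \ge a$ we have $I_a = I_b \CO + K_a$. On the tube,
$I_a \CO = I_b \CO + I_a^N \CO$. By Nakayama's lemma, the open subset $T_a$
where $I_b \CO = I_a \CO$ for all $b \ge a$ contains the boundary. It also
contains the $\widetilde W_{m,a}$. By the universal property, the
projections $P_a \to P_b$ lift uniquely to morphisms $T_a \to T_b$, and all
diagrams commute.
\end{proof}

\section{The optimal order}
\label{opt}

Let $W = \Spec B/K$, with $B$ a polynomial ring. Define $H_W$ as the ideal
of those $a \in B/K$ for which multiplication by $a$ on $K/K^2$ factors
through
\[
d : K/K^2 \longto \Omega_{B/k} \otimes_B B/K \; .
\]
It is the annihilator of the functor $\mathrm{Ext}^1(L_{W/k},-)$, where
$L_{W/k}$ is the cotangent complex. It is independent of the presentation,
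commutes with localization, and defines the locus where $W$ is not smooth
(see \cite[Sect.~5.4]{GR}). For a hypersurface, it is generated by the
partial derivatives of the equation. Put
\[
N(h) := h+2 \quad (p=0) \; , \qquad
N(h) := \max \Bigl( h+2, \, \Bigl\lfloor \frac{ph}{p-1} \Bigr\rfloor + 1
\Bigr) \quad (p>0) \; .
\]

\begin{Thm}[Optimal order] \label{main2}
Let $D$ be an effective Cartier divisor in $W_1$, whose ideal satisfies
$I^h \subset H_{W_1}$. Such an $h \ge 0$ exists whenever $W_1-D$ is
smooth. \\
(a) Let $W_2$ be any scheme containing $D$ as an effective Cartier divisor,
and $N(h)$-isomorphic to $W_1$ along $D$. Then for all closed
$Y \subset D$,
\[
M(W_1,D,Y) \cong M(W_2,D,Y) \quad \text{in } \DM \; .
\]
(b) For every $k$ and $h$, statement (a) becomes false if $N(h)$ is
replaced by $N(h)-1$, even for $Y=D$ and rational coefficients.
\end{Thm}

\begin{Rem}
If $W_1$ is smooth, then $h=0$. Thus the first infinitesimal neighbourhood
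$V(I^2)$ determines the motive, however singular $D$ may be.
\end{Rem}

Put $N := N(h)$. Part (a) rests on the following local statement.

\begin{Prop} \label{retract}
Assume that $W_1$ and $W_2$ are closed in $\Spec B$, $B = k[x]$, that the
$N$-isomorphism is given by the two immersions, and that the ideal of $D$
in $W_1$ is principal. Let $T$ be the common tube. Then both morphisms
$\Lambda(W_m) \to \Lambda(T)$ are equivalences. This remains true after
removing the inverse images of a closed subset of $D$.
\end{Prop}

\begin{proof}
Let $K$ be the ideal of $W_1$, and let $\pi \in B$ lift an equation of $D$.
Near its boundary, $T$ is the spectrum of $B[K/\pi^N] \subset B[1/\pi]$.
Let $C$ be the henselization of this ring along $\pi$, and
$\xi_N : B \to C$ the natural map. We shall move $\xi_N$ inside the tube
until it lands in $W_1$.

\emph{Step 1: a derivation of the Rees algebra.}
Since $\pi^h \in H_{W_1}$, there is a derivation $\theta : B \to K$ with
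$\theta(g) \equiv \pi^h g$ modulo $K^2$ for all $g \in K$. Then
$\theta(g) - j\pi^h g \in K^{j+1}$ for $g \in K^j$. So
\[
\delta(g u^j) := (\theta(g) - j \pi^h g) \, u^{j+1}
\]
defines a derivation of degree one of $\CR := \bigoplus_j K^j u^j$. Let
$\Fb$ be the ideal of $\CR$ generated by $K \CR_1$, and by the
$\pi^a \CR_b$ with $b \ge 2$ and $a+b \ge h+1$. For
$g \in K \subset \CR_0$, we have $\delta(g) \in \pi^h gu + K \CR_1$. Since
also $\delta(\pi) \in \CR_1$, the ideal $\Fb$ is stable under $\delta$, and
contains $\delta(\pi^h gu)$. Therefore,
\begin{equation} \label{rees}
\delta(g) \equiv \pi^h gu \; , \quad \delta^j(g) \equiv 0 \mod \Fb
\qquad (g \in K, \; j \ge 2) \; .
\end{equation}

\emph{Step 2: gaining one order.}
Put $q := p$ if $p>0$, and $q := h+2$ otherwise. Then $(q-1)!$ is
invertible in $k$, and all $n \ge N$ satisfy
\[
n-h \ge 2 \; , \quad q(n-h) \ge n+1 \; .
\]
Assume given $\xi_n : B \to C$, congruent to $\xi_N$ modulo $\pi^2$, with
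$\xi_n(K) \subset \pi^n C$. Then $\xi_n(\pi)$ is $\pi$ times a unit. Extend
$\xi_n$ to $\CR$ by $u \mapsto \xi_n(\pi)^{-h}$. It maps $\CR_j$ to
$\pi^{j(n-h)}C$. It maps $\Fb$ to $\pi^{n+1}C$, because $2n-h \ge n+1$, and
because for $a$ and $b$ as in Step~1,
\[
a + b(n-h) \ge h+1+2(n-h-1) \ge n+1 \; .
\]
Define a homomorphism $\gamma : B \to C[s]$ by
\[
\gamma(x_i) := \sum_{j<q} \frac{s^j}{j!} \, \xi_n(\delta^j x_i) \; .
\]
The truncated exponential is multiplicative modulo $\CR_{\ge q}$. So the
same formula computes $\gamma(g)$ modulo $\pi^{q(n-h)}$ for all $g \in B$.
By (\ref{rees}),
\[
\gamma(g) \equiv (1+s) \, \xi_n(g) \mod \pi^{n+1} \qquad (g \in K) \; .
\]
Moreover, $\gamma \equiv \xi_n$ modulo $\pi^{n-h}$. Hence $\gamma$ defines
a germ $T \times \BA^1 \to T$. Its value at $s=0$ is $\xi_n$. Its value
$\xi_{n+1}$ at $s=-1$ maps $K$ to $\pi^{n+1}C$.

\emph{Step 3: conclusion.}
The $\xi_n$ converge to a map from $B/K$ to the completion of $C$,
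congruent to $\xi_{N+h}$ modulo $\pi^N$. By Theorem~\ref{approx}, there is
such a map with values in $C$. It defines a germ $r : T \to W_1$. The
straight line joining it to $\xi_{N+h}$ is constant modulo $\pi^N$, and so
stays in the tube. Writing $\iota_m : W_m \to T$ for the immersions, we
find that $\iota_1 r$ induces the identity of $\RC \Lambda(T)$.

On the other hand, $r \iota_m$ is congruent modulo $\pi^2$ to the given
identification of $W_m$ and $W_1$. Since $D$ is a Cartier divisor in both,
$r\iota_m$ induces an isomorphism of graded rings, hence of completions,
hence on $\Lambda$. Thus $r$ induces an equivalence, and so do $\iota_1$
and $\iota_2$. All our germs commute with the projections of the boundaries
to $D$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
(a) Cover $D$ by finitely many affine open subsets, each of which is cut
out by affine open subsets $W_{m,\alpha} \subset W_m$, $m=1,2$, the ideal
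of $D$ being principal on $W_{1,\alpha}$. Apply Lemma~\ref{glue} to the
diagrams of their intersections. Blowing up $D$ has no effect. By
Proposition~\ref{retract} and Lemma~\ref{basic}~(d), we get a chain of
equivalences from $\Lambda(W_1,D)$ to $\Lambda(W_2,D)$, which restricts to
such a chain for the $\Lambda(W_m-Y,D-Y)$. Now use (\ref{two}).

(b) In each of the following cases, $D = \{ x=0 \}$, we have
$x^h \in H_{W_1}$, and the motives are distinguished by
Example~\ref{branches}.

If $p=0$ or $h<p-1$, then $N(h)-1 = h+1$ is invertible in $k$. Take
\[
W_1 : y^{h+2} = x^{h+1} \; , \qquad W_2 : y^{h+2} = x^{h+1} y \; .
\]
The first curve has one branch at the origin, the second at least two.

If $p>0$ and $h \ge p-1$, then $n := N(h)-1 = \lfloor ph/(p-1) \rfloor$.
Take
\[
W_1 : y^p - x^h y = 0 \; , \qquad W_2 : y^p - x^h y = c \, x^n \; .
\]
If $p-1$ does not divide $h$, put $c=1$. The curve $W_1$ has at least two
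branches. With $x = v^{p-1}$ and $y = v^h z$, the equation of $W_2$ becomes
$z^p - z = v^{-a}$, where $0<a<p-1$. It is irreducible over $k((v))$, so
$W_2$ has one branch. If $h = (p-1)b$, let $c$ be a third coordinate. With
$y = x^b z$, the normalizations of the two surfaces are given by $z^p-z=0$
and $z^p-z=c$. Their boundaries have $p$ components and one component,
respectively.
\end{proof}

\section{The case of arbitrary singularities}
\label{sing}

In this section, $p$ is inverted in the coefficients. Let $Y \subset W$ be
a closed sub-scheme. A \emph{chart} is an affine open $U \subset W$,
together with a closed immersion into an affine open subset $P$ of an
affine space, with non-zero ideal $K$, and an alteration $g : P' \to P$ of
the following kind. The scheme $P'$ is smooth. The degree of $g$ is a power
of $p$ (one, if $p=0$). Both $K$ and the ideal $I$ of $Y \cap U$ pull back
to ideals of divisors, supported on a strict normal crossing divisor. Such
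a $g$ always exists: blow up $IK$, and apply Hironaka's theorem, or
\cite[Thm.~1.2.5]{Te} for $p>0$.

\begin{Def}
Let $\rho(W,Y)$ be the infimum of the real numbers $r \ge 1$ such that $Y$
is covered by charts satisfying $\ord_E K \le r \cdot \ord_E I$ for all
components $E$ of $g^{-1}(Y)$.
\end{Def}

\begin{Thm} \label{main3}
Let $(W_m,Y'_m,Y)$, $m=1,2$, be $N$-isomorphic triples, where $N$ is
greater than the four numbers $\rho(W_m,Y)$ and $\rho(Y'_m,Y)$. Then
\[
M(W_1,Y'_1,Y) \cong M(W_2,Y'_2,Y)
\]
with coefficients in $\BZ[1/p]$ (in $\BZ$, if $p=0$).
\end{Thm}

\begin{Rem}
(a) If $Y$ is an ordinary $d$-fold point of a hypersurface, then one
blow-up shows that $\rho \le d$. So the motive is that of the tangent cone,
although the two germs are in general not analytically isomorphic. \\
(b) The inequality has to be strict. Over $\mathbb Q$, the union of
$d \ge 2$ rational lines through the origin is $d$-isomorphic to the curve
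$x^d = 2y^d$, and Example~\ref{branches} distinguishes them. \\
(c) The bound has to involve both triples. The curves $y^2=0$ and
$y^2 = x^N y$ are $N$-isomorphic along $x=0$, and give different motives.
\end{Rem}

\begin{Prop} \label{conic}
Let $N > \rho(W,Y)$. Let $U \subset W$ be affine open, and $T$ its tube for
any closed immersion into a scheme $P$ as above. Then
$\Lambda(\widetilde U) \to \Lambda(T)$ is an equivalence.
\end{Prop}

\begin{proof}
\emph{Step 1: reduction to a chart.}
The assertion does not depend on the immersion. Indeed, comparing two
immersions with their product, and translating by lifts of functions, we
are reduced to comparing $U \subset P$ with
$U \times 0 \subset P \times \BA^n$. Near the boundary of the second tube,
the new coordinates lie in $I^N \CO$, by Nakayama's lemma. There, the
second tube agrees with the vector bundle over $T$ whose sheaf of sections
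is $(I^N \CO_T)^n$. Its zero section induces an equivalence by
Lemma~\ref{basic}~(c).

Cover $Y \cap U$ by principal open subsets of $U$ which are also principal
in charts satisfying $\ord_E K < N \ord_E I$. Their intersections are of
the same kind. By Lemma~\ref{basic}~(d), we may therefore assume that
$U \subset P$ underlies such a chart.

\emph{Step 2: pull-back to $P'$.}
We use the categories $DM_{cdh}(-,\BZ[1/p])$ of
\cite[Sect.~5 and 8]{CD}. They admit the six operations. For a motive $G$
over $k$ and any scheme $X$, the cohomology of $X$ with coefficients in the
pull-back $G_X$ is $\Hom(\Mgm(X),G[*])$.

The cone of $\Lambda(\widetilde U) \to \Lambda(T)$ is the total complex of
$L$ applied to a square of $P$-schemes. It vanishes if and only if this
square has trivial total cohomology with coefficients in $G_P$, for all
$G$. By proper base change, the cohomology of its pull-back to $P'$ is its
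cohomology with coefficients in $g_* G_{P'}$. The fundamental class of $P'$
gives a morphism $g_* G_{P'} \to G_P$, whose composition with the
adjunction is multiplication by $\deg g$. So $G_P$ is a direct factor of
$g_* G_{P'}$, and it suffices to treat the pull-back to $P'$.

Locally on $P'$, there is a smooth morphism $(x,z)$ to
$\BA^r \times \BA^s$ such that $I \CO = (x^b)$ and $K \CO = (x^a z^c)$. The
multi-indices $b$, $c$ and $d := Nb-a$ have positive entries. By
Lemma~\ref{basic}~(b), we may replace $T \times_P P'$ and
$\widetilde U \times_P P'$ by the closures of the complements of their
boundaries. Over an open subset $Q$ with coordinates as above, these are
\[
T_Q := \{ z^c = x^d u \} \; \supset \; Z_Q := \{ z^c = u = 0 \}
\]
in $Q \times \BA^1$, with boundaries given by $x_1 \cdots x_r = 0$.

\emph{Step 3: the monomial case.}
We show by induction on $r+s$ that $\Lambda(Z_Q) \to \Lambda(T_Q)$ is an
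equivalence, for any $Q$ smooth over $\BA^r \times \BA^s$. If $r=0$ or
$s=0$, both boundaries are empty. Otherwise, put
$C := \{ x=z=0 \} \subset Q$. Where one of the coordinates is invertible,
it can be absorbed in $u$. By induction and Lemma~\ref{basic}~(d), the
claim thus holds for $Q-C$. By Lemma~\ref{basic}~(a), its validity for $Q$
is then unaffected by an \'etale morphism which is an isomorphism over $C$.

We may assume that $(x,z)$ extends to an \'etale morphism
$Q \to \BA^{r+s} \times \BA^l$. Remove from $Q \times_{\BA^l} C$ the
complement of the diagonal in $C \times_{\BA^l} C$. The result is \'etale
over both $Q$ and $\BA^{r+s} \times C$, and isomorphic to them over $C$.
(This device is taken from Morel and Voevodsky's proof of homotopy purity.)
So we may take $Q = \BA^{r+s} \times C$. The homotopy
\[
(x,z,u) \longmapsto (x, \, tz, \, t^{c_1 + \ldots + c_s} u) \; ,
\quad t \in \BA^1 \; ,
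\]
then retracts both pairs $T_Q$ and $Z_Q$ onto $\{ z=u=0 \}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Choose finitely many affine open subsets $W_{m,\alpha} \subset W_m$,
inducing the same covering of $Y$ for $m=1,2$. Apply Lemma~\ref{glue} to
the diagrams formed by their intersections $W_{m,F}$, and by the closed
sub-schemes $Y'_m \cap W_{m,F}$. At each vertex $a$, the morphisms
\[
\Lambda(W_{m,a}) \longleftarrow \Lambda(\widetilde W_{m,a}) \longto
\Lambda(T_a)
\]
are equivalences, by Lemma~\ref{basic}~(e) and Proposition~\ref{conic}.
Lemma~\ref{basic}~(d) now identifies the morphisms
$\Lambda(Y'_m,Y) \to \Lambda(W_m,Y)$, $m=1,2$, up to equivalence. The
theorem follows from (\ref{two}).
\end{proof}

\end{document}
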